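# Near-ideal Josephson diodes with a fixed number of junctions in frustrated superconducting circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Josephson diodes that need only a static magnetic field are attractive elements for superconducting electronics and microwave circuits. A critical-current ratio of about three was recently inferred for niobium nano-constrictions and explained by a model of parallel, inhomogeneous current paths. Here, we determine the limits of that model and show that cross-linking the paths overcomes them. Parallel arrays of single-valued paths can approach unit diode efficiency $\eta$ only if the number of paths diverges. Even for the best continuous constriction profile, the forward current falls as $(1-\eta)^{4/3}$. In contrast, we give an explicit circuit of ten sinusoidal junctions whose efficiency can be made arbitrarily close to one. Its current-phase relation is continuous and single-valued, and it has no metastable states. With two more junctions, the forward current is of order $1-\eta$, which we prove to be the best scaling for any equilibrium junction network. All results are derived analytically within classical circuit theory.

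## I. Introduction

A Josephson diode has different critical currents in its two directions. Wilde *et al.* [1] found that niobium nano-constrictions become such diodes in an in-plane magnetic field, and that the effect improves the flux response of microwave circuits. They reconstructed the current-phase relation (CPR) with a model of parallel strands, each an ideal junction in series with an inductor, and obtained a critical-current ratio of about three. They also proposed patterning arrays of such strands to tailor the effect. This raises the question of how good a static diode can be, and how much circuitry it needs.

Interferometric diodes improve as arms are added [2, 3]. Haenel and Can [4] obtained an efficiency $\eta=(N-1)/(N+1)$ with $N$ junction chains, using 137 junctions for $\eta=2/3$. Bozkurt *et al.* [5] used two junctions per arm and computed $\eta\approx0.71$ for ten junctions, including 2% disorder, and $\eta=0.92$ for 156 junctions. Gibbons *et al.* [6] measured $\eta=0.54$ with six junctions and calculated 0.63 for the same layout.

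Unit efficiency is possible with a microwave drive [7], with a control current [8], or in nanowire interferometers with multivalued CPRs [9]. For equilibrium systems, Hosur [10] showed that it can only be approached, and that the free energy must become singular in the limit. To our knowledge, all earlier equilibrium tunnel-junction designs approach it only as the number of junctions diverges.

Here, we show that ten junctions suffice for any efficiency below one, and that twelve also give the best possible scaling of the forward current. We further prove that parallel arrays of the types used in Refs. [1, 5, 6] cannot approach unit efficiency at fixed size. Finally, we find the optimal current scaling of the constriction model of Ref. [1] over all inhomogeneity profiles with single-valued strands.

## II. Results

### A. Circuits and definitions

We consider classical circuits at zero temperature with static fluxes. Terminal $0$ has phase zero and terminal $T$ has phase $\delta$. Currents are measured in an arbitrary unit $I_*$ and energies in $\Phi_0I_*/2\pi$. A circuit with potential energy $U$ then carries the current $\partial U/\partial\delta$.

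We call a state *stable* at fixed $\delta$ if the gradient of $U$ in the internal phases vanishes and its Hessian is positive semidefinite. This includes every metastable or marginal state. The equilibrium CPR is $I=E'(\delta)$, where $E$ is the minimum of $U$ over the internal phases. We define

$$
I_+=\sup I,\qquad I_-=-\inf I,\qquad R=\frac{I_+}{I_-},\qquad \eta=\frac{I_+-I_-}{I_++I_-}. \tag{1}
$$

We exclude $I\equiv0$ and choose the field direction so that $I_+\ge I_-$. The sum of all junction critical currents is denoted by $I_\Sigma$.

### B. Trade-off between efficiency and critical current

Take any network of sinusoidal junctions and linear inductors. Choose a set of junctions whose removal separates the terminals, and let $K\le I_\Sigma$ be the sum of their critical currents. Then (Appendix A)

$$
I_++I_-\le2\pi K(1-\eta). \tag{2}
$$

The forward current must therefore vanish at least linearly in $1-\eta$.

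For a smooth CPR, $K$ may be replaced by the maximum slope. This slope gives the sweetspot inductance $L_{\mathrm c0}$ measured in Ref. [1], so in physical units $\eta\le1-L_{\mathrm c0}(I_++I_-)/\Phi_0$.

### C. Limits of parallel arrays and inhomogeneous constrictions

In the model of Ref. [1], the current per unit height at position $z$ obeys

$$
j=j_0(z)\sin\!\Big[\delta+\vartheta(z)-\beta(z)\frac{j}{j_0(z)}\Big],\qquad I=\int j\,dz . \tag{3}
$$

Here, $\vartheta$ is the field-induced phase and $\beta$ is the ratio of linear to Josephson inductance. We allow arbitrary profiles $j_0\ge0$, $\vartheta$ and $0\le\beta\le1$. The last condition makes each strand single-valued. The fits of Ref. [1] also extend to $\beta>1$, where Eq. (3) needs an additional rule to select a branch.

First consider $N$ discrete arms with arbitrary parameters and fluxes. Each arm may be such a strand or a series pair of junctions as in Refs. [5, 6]. Then (Appendix B)

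$$
R<10\cdot6^{N-1}. \tag{4}
$$

We have not optimized this bound. Its purpose is to show that $R$ is bounded at fixed $N$.

A continuum of strands can reach any $R$, but not with the scaling allowed by Eq. (2). There is an absolute constant $c$ such that every profile satisfies (Appendix C)

$$
I_+\le c\,I_\Sigma(1-\eta)^{4/3}. \tag{5}
$$

The exponent is sharp. For every integer $n\ge2$, an explicit profile with uniform $j_0$ and $\beta=1$ gives $\eta=1-2/n$ and $I_+\ge0.07\,I_\Sigma(1-\eta)^{4/3}$.

### D. A near-ideal diode with ten junctions

We now connect the terminals by three two-junction arms, whose middle islands have phases $x$, $y_1$ and $y_2$. We add one direct junction and cross-link the three islands. The design has a parameter $0<b<1$, and we write $w=1-b$.

| Junction | Critical current | Phase offset |
|---|---|---|
| $0$–$x$ | $1$ | $0$ |
| $x$–$T$ | $b$ | $0$ |
| $0$–$y_1$, $0$–$y_2$ | $b/2$ | $0$ |
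| $y_1$–$T$, $y_2$–$T$ | $b^2/2$ | $0$ |
| $0$–$T$ | $b$ | $\pi$ |
| $x$–$y_1$, $x$–$y_2$ | $b/2$ | $\pi$ |
| $y_1$–$y_2$ | $b^2/4$ | $\pi$ |

The offsets can be set by static fluxes in the six independent loops. Up to a constant, the energy is

$$
U_0=\frac12\Big|Z-\frac b2\big(e^{iy_1}+e^{iy_2}\big)\Big|^2,\qquad Z=1+be^{i\delta}-e^{ix}. \tag{6}
$$

Energies of this form and their degenerate minima are known from frustrated magnets [11] and the tetrahedral qubit [12]. Since $U_0$ can vanish at every $\delta$, this circuit carries no equilibrium supercurrent.

To make it a diode, we slightly change the strength and offset of the $0$–$x$ junction:

$$
U_{10}=U_0-\epsilon\cos(x-s),\qquad s=\arccos\frac{1+b}{2}. \tag{7}
$$

The modified junction has critical current $|1+\epsilon e^{is}|$ and offset $\arg(1+\epsilon e^{is})$. We set $f=\epsilon\sin s$.

Our main result consists of the following statements. They hold for all $0<\epsilon\le w^2/3$ and are proved in Appendices D and E.

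**(i)** At each $\delta$, every stable state is a ground state, and all stable states carry the same current. The CPR is continuous.

**(ii)** The critical currents obey

$$
I_+\le\frac{2bf}{1-b},\qquad I_-\le\frac{2bf}{1+b}. \tag{8}
$$

Both bounds are asymptotically attained as $\epsilon\to0$, so that

$$
\lim_{\epsilon\to0}\eta=b. \tag{9}
$$

**(iii)** For $b\ge4/5$ and the finite detuning $\epsilon=w^3/8$,

$$
R\ge\frac{1+b}{5(1-b)},\qquad \eta\ge1-5(1-b). \tag{10}
$$

The limiting efficiency is thus a ratio of two junction critical currents. For example, $b=0.99$ guarantees $R>39$ and $\eta>0.95$ at the detuning in (iii), and $R\to199$ as the detuning is reduced.

A mechanical picture explains these results. Write $1+be^{i\delta}=|A|e^{i\gamma}$ with $|\gamma|<\pi/2$. The islands $y_1$ and $y_2$ act as a string of length $b$, which costs no energy while $|Z|\le b$. This condition confines $x$ between $0$ and $2\gamma(\delta)$. The two ends are the parallelogram and antiparallelogram configurations of a four-bar linkage, the latter being a classical quick-return mechanism.

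The detuning is a weak spring that pulls $x$ toward $s$. Just above $\delta=0$, the end $2\gamma$ moves at the rate $2b/(1+b)$ and the spring relaxes slowly. Just below $\delta=\pi$, the end returns at the rate $2b/(1-b)$ and the spring is reloaded quickly. The currents are the spring force times these rates.

### E. Optimal forward current with twelve junctions

At the detuning in (iii), the forward current scales as $w^{5/2}$. A better spring removes this loss. We connect $0$ to $x$ through an extra island $y_3$ with two junctions of critical current $\epsilon$, and use

$$
U_{12}=U_0-\epsilon\big[\sin x+\cos y_3+\cos(x-y_3)\big]. \tag{11}
$$

The term $\epsilon\sin x$ is again absorbed into the $0$–$x$ junction.

Statements (i) and (ii) hold for this circuit with $f=\epsilon$. Statement (iii) now holds at the much larger detuning $\epsilon=w^2/3$. For this detuning and $b\ge4/5$,

$$
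\frac{1-\eta}{300}\le\frac{I_+}{I_\Sigma}\le2\pi(1-\eta). \tag{12}
$$

Twelve junctions therefore come within a fixed factor of the best network of any size. By Eq. (5), their advantage over every single-valued constriction profile of equal $\eta$ and $I_\Sigma$ diverges as $\eta\to1$.

## III. Discussion

We have shown that near-ideal rectification in equilibrium does not require a large circuit. Parallel arrays build a sharp current peak from many separately adjusted harmonics. In the cross-linked circuit, the peak comes from the rapid motion of one island phase within a degenerate set of minima. The limit $b\to1$ is singular, in agreement with Ref. [10].

Sufficiently small parameter errors, higher junction harmonics and series inductances change the critical currents only slightly (Appendix F). The tolerances nevertheless tighten with efficiency, because Eq. (2) implies $I_-\le\pi K(1-\eta)^2$ for any such diode. Stray currents, and the effects of thermal and quantum fluctuations, must be small on the scale of $I_-$. We have not established the 2% disorder tolerance found numerically in Ref. [5].

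The prefactor in Eq. (12) is small, so the guaranteed advantage in forward current is asymptotic. The advantage in junction count already applies at the efficiencies reported for earlier designs. The layout needs a wiring crossover, and it remains open whether fewer than ten junctions can approach unit efficiency.

## Appendix A: Proof of the trade-off

Start from a ground state at $\delta$, with current $J$, and shift all phases on the $T$ side of the cut by $h$. Only the energies of the cut junctions change, so

$$E(\delta+h)\le E(\delta)+Jh+Kh^2/2 .$$

Hence $E-K\delta^2/2$ is concave and $I-K\delta$ is nonincreasing. The same shift with $h=\pm2\pi$ shows that $E$ is periodic.

The function $G=I+I_-$ is nonnegative, has infimum zero, and integrates to $2\pi I_-$ over a period. It obeys $G(\delta-t)\ge G(\delta)-Kt$ for $t\ge0$. This implies $G(\delta)\le2\pi K$, and integration over $0\le t\le G(\delta)/K$ gives $2\pi I_-\ge G(\delta)^2/2K$. Taking the supremum yields $(I_++I_-)^2\le4\pi KI_-$, which is Eq. (2).

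Since $G\ge0$ has mean $I_-$, the complex Fourier coefficients of the CPR also satisfy

$$
|\hat I_k|\le I_- . \tag{A1}
$$

## Appendix B: Parallel arrays of fixed size

We first show that each arm has a CPR of the form

$$
-\sum_{k\ge1}c_k\sin k(\delta-\theta),\qquad kc_k\ \text{nonnegative and nonincreasing}. \tag{B1}
$$

*Strands.* Measure the total phase $t$ and the junction phase $u$ from $\pi$. Equation (3) becomes Kepler's equation $t=u-\beta\sin u$. Its classical solution [13, §17.2] gives the normalized current

$$
i_\beta(t)=-\sin u=-2\sum_{k\ge1}\frac{J_k(k\beta)}{k\beta}\sin kt . \tag{B2}
$$

For $0<\beta\le1$, the Bessel function $J_k(k\beta)$ is positive and decreases with $k$ [13, §8.5]. The case $\beta=0$ is a pure sine.

*Junction pairs.* Up to a positive factor, the energy is $-v(t)$ with $v=|1-re^{it}|$ and $0<r\le1$. For $r<1$, differentiation gives $4v''+v=(1-r^2)^2v^{-3}$. Therefore

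$$
kc_k=\frac{2k^2(1-r^2)^2}{4k^2-1}\sum_{m\ge0}a_ma_{m+k},
$$

where $a_m$ are the Taylor coefficients of $(1-r\zeta)^{-3/2}$.

The ratio $a_{m+1}/a_m=r(m+3/2)/(m+1)$ decreases, so $a_m$ is log-concave. Convolution preserves log-concavity, so the autocorrelation of $a_m$ is symmetric and log-concave, and thus nonincreasing for $k\ge0$. The prefactor also decreases. This proves Eq. (B1), and $r=1$ follows by continuity of the coefficients.

*The bound.* Label the arms by $l$ and choose $\theta_1=0$. Dirichlet's simultaneous approximation theorem gives an integer $1\le n\le6^{N-1}$ with $\cos n\theta_l\ge1/2$ for all $l$. Equation (A1) then implies $\sum_lc_{l,n}\le4I_-$.

On $[0,\pi]$, all partial sums of $\sum_k\sin(kt)/k$ lie in $[0,2]$ [14]. By Eq. (B1) and summation by parts, the harmonics $k\ge n$ of arm $l$ sum to at most $2nc_{l,n}$ in magnitude. Each lower harmonic of the total current has amplitude at most $2I_-$. Hence

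$$I_+\le2(n-1)I_-+8nI_-<10nI_-,$$

which proves Eq. (4).

## Appendix C: The optimal constriction profile

We write $\lesssim$ for inequalities up to absolute constants. We use

$$
J_k(k)\ge0.44\,k^{-1/3}, \tag{C1}
$$

which holds because $k^{1/3}J_k(k)$ increases with $k$ [13, §8.54] and $J_1(1)>0.44$.

*Step 1: Reduction to $\beta=1$.* The function $Y(\xi)=J_k(ke^\xi)$ is bounded for $\xi\le0$ and solves $Y''=k^2(1-e^{2\xi})Y$. Start a standard Brownian motion $B_t$ at $\ln\beta$ and stop it on reaching zero. Let $\tau=\int(1-e^{2B_t})\,dt$ along this path. The Feynman–Kac formula gives

$$
r_k\equiv\frac{J_k(k\beta)}{J_k(k)}=\big\langle e^{-k^2\tau/2}\big\rangle .
$$

The $r_k$ are thus the Fourier coefficients of a probability measure $P_\beta$ on the circle, a mixture of wrapped Gaussians. By Eq. (B2), $i_\beta=\beta^{-1}P_\beta*i_1$.

Put $\varrho=e\beta/2$. The bound $J_k(k\beta)\le(k\beta/2)^k/k!$, Stirling's inequality and Eq. (C1) give $r_k\le\varrho^k$. If $\varrho\le1/3$, the density of $P_\beta$ is therefore at least $(1-3\varrho)/2\pi$. This uniform part carries no current, and subtracting it leaves mass $3\varrho$. If $\varrho>1/3$, the mass is already below $3\varrho$.

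In both cases, $i_\beta$ is the convolution of $i_1$ with a positive measure of mass at most $3e/2<5$. For $\beta=0$, the density $(1+\cos\theta)/[2\pi J_1(1)]$ serves the same purpose. Summing over strands,

$$
I=\mu*i_1,\qquad\mu\ge0,\qquad\int d\mu\le5I_\Sigma .
$$

*Step 2: Local mass.* Equations (A1), (B2) and (C1) give $|\int e^{-ik\theta}d\mu|\lesssim I_-|k|^{4/3}$ for $k\ne0$. The Fejér kernel

$$\Lambda_n(t)=\sum_{|k|<n}(1-|k|/n)e^{ikt}$$

is nonnegative and is at least $4n/\pi^2$ for $|t|\le\pi/n$. Bounding $\mu*\Lambda_n$ by its Fourier coefficients shows that every arc $\mathcal A$ of length $1/n$ obeys

$$
\mu(\mathcal A)\lesssim I_\Sigma/n+I_-n^{4/3}. \tag{C2}
$$

*Step 3: Upper bound.* On $|t|\le\pi$, the relation $t=u-\sin u$ makes $|t|$ comparable to $|u|^3$. Thus

$$|i_1|\lesssim|t|^{1/3},\qquad |i_1''|=\frac{|\sin u|}{(1-\cos u)^3}\lesssim|t|^{-5/3}.$$

Let an overbar denote the average over $[t-1/n,t+1/n]$. Using the first estimate for $|t|\le2/n$ and Taylor's theorem elsewhere, we obtain

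$$|i_1-\bar i_1|\lesssim n^{-1/3}(1+n|t|)^{-5/3}.$$

We integrate this against $\mu$, arc by arc, using Eq. (C2). The sum over arcs converges because $5/3>1$. Moreover, $\bar I\le\pi nI_-$, since $I+I_-\ge0$ has integral $2\pi I_-$. Altogether,

$$
I_+\le c_0\big(nI_-+I_\Sigma n^{-4/3}\big)
$$

for every integer $n\ge1$, with an absolute constant $c_0$.

If $R\ge2c_0$, the choice $n=\lfloor R/2c_0\rfloor$ gives $I_+\lesssim I_\Sigma R^{-4/3}$. Otherwise the same bound follows from $I_+\le I_\Sigma$. Since $1/R\le1-\eta$, this proves Eq. (5).

*Step 4: Sharpness.* We combine the Fejér-shaped CPR of Ref. [4] with the deconvolution method of Ref. [5]. Take

$$I=0.4\,I_\Sigma n^{-7/3}(\Lambda_n-1).$$

Since $\Lambda_n$ ranges from $0$ to $n$, this CPR has $\eta=1-2/n$ and

$$I_+\ge0.2\,I_\Sigma n^{-4/3}>0.07\,I_\Sigma(1-\eta)^{4/3}.$$

It equals $\mu*i_1$ for the density

$$
\frac{d\mu}{d\theta}=\frac1{2\pi}\Big(I_\Sigma+\sum_{0<|k|<n}\frac{\hat I_k}{\hat i_{1,k}}e^{ik\theta}\Big).
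$$

By Eq. (C1), the sum has magnitude below $(0.4/0.44)I_\Sigma$, so the density is positive. It is realized on $0\le z\le1$ by $j_0=I_\Sigma$, $\beta=1$ and $\vartheta=\pi-\theta(z)$, where $\mu([0,\theta(z)])=zI_\Sigma$.

## Appendix D: Stable states of the cross-linked circuits

Throughout, $0<\epsilon\le w^2/3$. We abbreviate $S=\sin(x/2)$ and $C=\cos(x/2)$.

*Step 1: Eliminating $y_1$ and $y_2$.* With $y_{1,2}=\sigma\pm\rho$ and $D=|Z|$,

$$U_0=\tfrac12D^2-bD\cos\rho\,\cos(\sigma-\arg Z)+\tfrac12b^2\cos^2\rho .$$

Let $D>0$. A stationary point with $\cos\rho=0$ has $\partial_\sigma^2U_0=0$ and $|\partial_\rho\partial_\sigma U_0|=bD$, so it is unstable. Otherwise we may take $\cos\rho>0$, and stability forces $\sigma=\arg Z$. The remaining energy $\frac12(D-b\cos\rho)^2$ is stable only at $b\cos\rho=\min(D,b)$. This last condition also holds for $D=0$.

Every stable state therefore has $U_0=\frac12\max(D-b,0)^2$ and

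$$
\partial_xU_0=\lambda g_x,\qquad\partial_\delta U_0=\lambda g_\delta . \tag{D1}
$$

Here, $g=(D^2-b^2)/2$, subscripts on $g$ denote partial derivatives, and

$$
\lambda(g)=\begin{cases}0,&g\le0,\\ 1-b/\sqrt{b^2+2g},&g>0.\end{cases}
$$

The function $\lambda$ is increasing and concave for $g\ge0$. Since $b^2+2w=1+w^2$, we have $\lambda(w)\ge w$. Consequently,

$$
\lambda\ge\min(g,w)\quad(g\ge0),\qquad\lambda'=b/D^3\le1\quad(g\ge w). \tag{D2}
$$

With $p=1+b\cos\delta=|A|\cos\gamma\ge w$, expanding $|Z|^2$ gives

$$
g=p(1-\cos x)-b\sin\delta\sin x=p-|A|\cos(x-\gamma). \tag{D3}
$$

Thus $g\le0$ exactly when $x$ lies between $0$ and $2\gamma$, modulo $2\pi$. We will also use the identities

$$
g_{xx}=p-g,\qquad g_x=p\tan(x/2)+g\cot x . \tag{D4}
$$

*Step 2: The spring.* For ten junctions, the remaining energy is $F(x)=-\epsilon\cos(x-s)$. We set $x_0=s$ and $x_*=\pi+s$.

For twelve junctions, the terms containing $y_3$ equal $-2\epsilon C\cos(y_3-x/2)$. If $|x|<\pi$, stability gives $y_3=x/2$. If $x\equiv\pi$, then $\partial_{y_3}^2U=0$, so stability requires $\partial_x\partial_{y_3}U=\epsilon\cos y_3=0$. This is again $y_3=x/2$, with one of the representatives $x=\pm\pi$. Hence

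$$F=-\epsilon(\sin x+2C),\qquad F'=\epsilon(2S-1)(S+1),\qquad F''=\epsilon(C/2+\sin x),$$

and we set $x_0=\pi/3$ and $x_*=\pi$.

In both circuits, $x$ ranges over $[x_*-2\pi,x_*]$. In the interior of this range, $F'$ has the sign of $x-x_0$. We also have $0<x_0\le\pi/3$, $F'(0)=-f$, and

$$
F''>0,\qquad|F'|\le fC\le\epsilon\qquad(0\le x\le x_0). \tag{D5}
$$

The bound on $F'$ follows from $\sin(s-x)\le\sin s\cos x$ and from $1-S-2S^2\le C$, respectively.

A stable state must satisfy

$$
\lambda g_x+F'=0. \tag{D6}
$$

Where $g>0$, the eliminated phases depend smoothly on $x$, so it must also satisfy

$$
H\equiv\lambda(p-g)+\lambda'g_x^2+F''\ge0. \tag{D7}
$$

*Step 3: Excluding metastable states.* Let $\Gamma$ be the shorter closed arc between $x_*$ and $\pi+\gamma$. By Eq. (D3), the minimum of $g-p$ on $\Gamma$ occurs at $x_*$. For ten junctions, this minimum is $\cos s+b\cos(\delta-s)\ge w/2$. For twelve junctions, it is $p\ge w$.

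In particular, $g\ge w$ on $\Gamma$. At a stationary point there, Eqs. (D2) and (D6) give

$$H\le-w(g-p)+F'^2/w^2+F''.$$

For ten junctions, $|F'|\le\epsilon$ and $F''\le\epsilon$, so

$$H\le w^2\big(-\tfrac12+\tfrac19+\tfrac13\big)<0.$$

For twelve junctions, $|F'|\le2\epsilon$ and $F''\le3\epsilon/2$, so

$$H\le w^2\big(-1+\tfrac49+\tfrac12\big)<0.$$

No stable state lies on $\Gamma$.

*Step 4: Uniqueness.* The complement of $\Gamma$ is $(x_*-2\pi,x_*)\cap(\gamma-\pi,\gamma+\pi)$. Let $X=\max(0,2\gamma)$. On this interval, $\lambda g_x$ is negative below $\min(0,2\gamma)$, zero between $0$ and $2\gamma$, and positive above $X$.

If $X\ge x_0$, these signs leave only the solution $x=x_0$ of Eq. (D6). It has $\lambda=0$ and carries no current.

If $X<x_0$, they force $X<x<x_0$, where $g$ is positive and increasing. A solution there must have $g<p$. Otherwise, Eqs. (D2) and (D4) would give

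$$\lambda g_x\ge wp\,[\tan(x/2)+\cot x]=\frac{wp}{\sin x}\ge w^2>|F'|.$$

On the subinterval where $g<p$, we have $H>0$ by Eq. (D5). The left side of Eq. (D6) is strictly increasing there and has at most one zero.

A global minimum exists by compactness and is stable. All stable states therefore share its value of $x$, its energy and, by Eq. (D1), its current. The set of stable states over all $\delta$ is compact, so this unique current is continuous in $\delta$. It equals $E'$ by the envelope theorem. This proves (i).

The values $I_\pm$ are also the critical currents under a current bias $J$. Any local minimum of $U-J\delta$ is stable at fixed $\delta$, so it requires $J=I(\delta)$. Conversely, for $-I_-<J<I_+$, the function $E-J\delta$ has a local minimum between a minimum of $I$ and the next maximum of $I$.

## Appendix E: Critical currents of the cross-linked circuits

*Step 1: Upper bounds.* By Appendix D, a nonzero current requires $0<x<x_0$ and $g>0$. Equations (D1) and (D6) then give

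$$
I=|F'|\,g_\delta/g_x . \tag{E1}
$$

With $\psi=\delta-x/2$, Eq. (D3) can be written as $g=2S(S-b\sin\psi)$. Hence

$$
g_\delta=-2bS\cos\psi,\qquad g_x=S(C+b\cos\psi)+C(S-b\sin\psi).
$$

The last term is positive because $g>0$. A negative current requires $\cos\psi>0$, and Eq. (D5) then yields

$$-I\le2f\,\frac{C\,b\cos\psi}{C+b\cos\psi}\le\frac{2bf}{1+b}.$$

The second inequality holds because the fraction increases with both $C$ and $b\cos\psi$.

For positive currents, Eq. (D4) gives $g_x\ge wS/C$, so $I\le2bfC^2/w$. This proves Eq. (8).

*Step 2: Small detuning.* Fix $\delta$ with $0<2\gamma<x_0$. Then $g_x\ge w\tan\gamma$, and Eq. (D6) implies $\lambda\to0$ as $\epsilon\to0$. Hence $x\to2\gamma$.

Differentiating $g(\delta,2\gamma(\delta))=0$ gives $g_\delta/g_x=-2\gamma'$ at this limit point. Since $F'/f$ is independent of $\epsilon$,

$$
\frac{I(\delta)}f\longrightarrow-\frac{|F'(2\gamma)|}{f}\,\frac{2b(b+\cos\delta)}{1+b^2+2b\cos\delta}.
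$$

The right side tends to $-2b/(1+b)$ as $\delta\downarrow0$ and to $2b/(1-b)$ as $\delta\uparrow\pi$. Together with Eq. (8), this proves (ii).

*Step 3: Finite detuning.* At $\delta=\pi$, we have $g=w(1-\cos x)\le w$, $g_x=w\sin x$ and $g_\delta=b\sin x$. Equations (D2), (D6) and (E1) give

$$
I(\pi)=\frac bw|F'(x)|,\qquad w^2(1-\cos x)\sin x\le|F'(x)|. \tag{E2}
$$

On $[0,x_0]$, the left side of the inequality increases and the right side decreases.

For ten junctions with $\epsilon=w^3/8$, we use $1-\cos(s/2)\ge(1-\cos s)/4=w/8$. Equation (E2) then forces $x\le s/2$, so $|F'|\ge\epsilon\sin(s/2)\ge f/2$.

For twelve junctions with $\epsilon=w^2/3$, the inequality reads $12S^3C\le(1-2S)(1+S)$. At $S=0.35$, the left side exceeds $0.48$ and the right side equals $0.405$. Hence $S<0.35$ and $|F'|>2f/5$.

In both cases, $I_+\ge2bf/(5w)$. With Eq. (8), this gives $R\ge(1+b)/(5w)$ and

$$1-\eta=\frac2{R+1}\le\frac{10w}{2+4w}\le5w,$$

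which proves (iii) for both circuits.

For twelve junctions and $b\ge4/5$, it follows that $I_+\ge2bw/15\ge8(1-\eta)/375$. The total critical current is

$$I_\Sigma=\sqrt{1+\epsilon^2}+4b+\tfrac54b^2+2\epsilon\le\tfrac{25}4 .$$

This gives the lower bound in Eq. (12). The upper bound follows from Eq. (2).

## Appendix F: Stability under imperfections

Fix either circuit and any $\kappa>0$. Perturb $U$ by a periodic function that is sufficiently small together with its first and second derivatives. Then every stable state of the perturbed circuit carries a current within $\kappa$ of $I(\delta)$.

Suppose this were false. There would be perturbations tending to zero, each with a stable state whose current differs from $I(\delta)$ by at least $\kappa$. By compactness, a subsequence of these states converges. Its limit has vanishing gradient and a positive semidefinite Hessian, so it is a stable state of the unperturbed circuit with a current different from $I(\delta)$. This contradicts (i).

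The argument covers errors in critical currents and fluxes, as well as weak higher harmonics. It also covers small series inductances, because the energy of a strand converges to a cosine, together with its derivatives, as $\beta\to0$.
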